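# Optimal State Estimation under Sparse Sensor Attacks without Combinatorial Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adversary rewrites the outputs of $s$ sensors of a linear plant driven by Gaussian noise. We construct a recursive filter whose time-averaged error covariance is asymptotically no larger than that of a Kalman filter that is told which sensors are attacked. The guarantee holds for every $2s$-sparse observable plant and every causal attack. For stable plants, the running time and the convergence time are polynomial in the dimensions and the conditioning of the plant, whatever its eigenvalue multiplicities. For other plants, the only additional cost is that of decoding the non-stable modes, and we show that such decoding cannot be avoided.

## I. Introduction

A feedback loop is only as trustworthy as its sensors. The work of Fawzi, Tabuada and Diggavi [2] and of Shoukry and Tabuada [1] showed that the state of a linear plant can be recovered despite $s$ attacked sensors exactly when the plant is $2s$-sparse observable. The aim of [1] was to do this with a lightweight recursive observer. Its convergence proof, however, excludes noise and needs a restricted eigenvalue condition much stronger than $2s$-sparse observability. This leaves a basic question: is there a secure counterpart of the Kalman filter that is both efficient and optimal under $2s$-sparse observability alone?

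The existing work falls into two groups.

Methods in the first group search over subsets of the $p$ sensors [3]–[5]. The closest to this paper is that of Mishra et al. [5]. It runs Kalman filters on subsets of $p-s$ sensors and selects one after observing a long window. Its mean squared error approaches that of the worst subset of $p-s$ sensors, which is minimax optimal. There are $\binom ps$ subsets, and no polynomial bound on the search is known.

Methods in the second group run in polynomial time. Convex relaxations and gradient methods [1], [2] need additional conditions on the plant. The estimators of [7], [8] fuse local Kalman filters. Under attack they guarantee a bounded error, but not the optimal one. For noiseless plants, Mao et al. [6] give a polynomial-time algorithm when all eigenvalues have geometric multiplicity one. They also prove that the general noiseless problem is NP-hard, and conjecture that it is intractable when their eigenvalue observability condition fails. We know of no earlier polynomial-time estimator that attains the optimal error under attack, even for stable plants.

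We show that, for the stable modes, process noise removes the need to search. The model predicts the correlation between an honest sensor and the future state. If a sensor deviates from this prediction, the deviation is a nonzero vector in the state space, and sparse observability makes it visible to at least $s+1$ honest sensors. We only have to *detect* this vector, and a vote suffices for that. The sensors that survive the vote may still be attacked, but their correlation with the state is known. They can therefore be combined by linear regression, although the state is never observed.

The contributions are as follows:

- We give a recursive filter that matches the Kalman filter of the *actual* set of honest sensors, as a matrix inequality with a finite-time bound. If no attack occurs, it matches the Kalman filter that uses all sensors.
- The filter runs in polynomial time, apart from calls to a decoder for the non-stable modes. No decoder is needed for stable plants. A polynomial-time decoder exists when the non-stable eigenvalues have bounded geometric multiplicity.
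- We deduce optimal LQG control under attack. We also show that the decoder cannot be dispensed with and that $2s$ cannot be lowered to $2s-1$.

Several ingredients come from earlier work. The use of future honest outputs to assess a prediction appears in [5], and the modal decomposition appears in [6]. The regression rule is that of Vovk [11] and Azoury and Warmuth [12]. Regression on past outputs is used to learn attack-free Kalman filters in [10], and an oracle benchmark for randomly timed corruptions is studied in [9].

Section II states the problem, and Section III introduces the observability margin and the decoders. Section IV presents the filter and proves the main theorem. Section V gives consequences and limits, and Section VI concludes.

## II. The Optimal Secure Estimation Problem

### A. Notation

We write $\|\cdot\|$ for the Euclidean norm and the induced matrix norm, $M^\dagger$ for the pseudo-inverse, and $\preceq$ for the positive semidefinite order. The $i$th row of $C$ is $C_i$. A set of sensors used as a subscript, as in $C_J$, stacks the corresponding rows or blocks. Running times count arithmetic operations on real numbers.

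### B. Dynamics and Attack Model

Consider the plant
$$
x(t+1)=Ax(t)+Bu(t)+w(t),\qquad y(t)=Cx(t)+v(t)+a(t), \tag{II.1}
$$
with $x(t)\in\mathbb R^n$ and $y(t)\in\mathbb R^p$. The noises $w$ and $v$ are independent, white and zero-mean Gaussian, with covariances $Q\succ0$ and $R\succ0$.

There is a fixed unknown set $H$ of *honest* sensors, with $|H|\ge p-s$, on which $a(t)$ vanishes. The attacker has private randomness, and this randomness and $x(0)$ are jointly independent of the noise. Let $\mathcal F_t$ be generated by $x(0)$, the private randomness, and $w(t'),v(t')$ for $t'\le t$. As in [5], the attack is *causal*: $a(t)$ is $\mathcal F_t$-measurable. It is otherwise arbitrary. In particular, it may be unbounded and nonstationary, and it may depend on the state and on the honest outputs.

The input $u(t)$ is a known function of $y(0),\dots,y(t)$. Subtracting its response preserves causality of the attack, so we set $u=0$ until Section V.

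We use coordinates $x=(x_-,x_+)$ in which $A=\operatorname{diag}(A_-,A_+)$. The eigenvalues of $A_-$ have modulus below one, and those of $A_+$, the *non-stable* ones, have modulus at least one. Either block may be absent. We assume that $x_-(0)$ has its stationary Gaussian law. The vector $x_+(0)$ is arbitrary.

### C. The Oracle Benchmark

Let $P_H$ be the steady-state prediction error covariance of the Kalman filter that uses only the sensors in $H$. An attacker can force its sensors to output zero. For Gaussian $x(0)$, no predictor can then do asymptotically better than $P_H$ [5].

**Problem II.1 (Optimal secure estimation).** Without knowing $H$, compute $\hat x(t)$ from $y(0),\dots,y(t-1)$ so that, for every causal attack, the time average of $(x-\hat x)(x-\hat x)^T$ is asymptotically bounded by $P_H$.

## III. The Observability Margin and Decoders

Throughout, the plant is *$2s$-sparse observable* [1]: the pair $(A,C_J)$ is observable whenever $|J|\ge p-2s$.

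For a window length $\tau\le n$, let $\mathcal O_i=[\mathcal O_i^-\ \ \mathcal O_i^+]$ have rows $C_i,C_iA,\dots,C_iA^{\tau-1}$. Let $Y_i(t)=(y_i(t),\dots,y_i(t+\tau-1))$. For honest $i$,
$$
Y_i(t)=\mathcal O_ix(t)+\eta_i(t), \tag{III.1}
$$
where $\eta_i(t)$ is a linear function of the noise at times $t,\dots,t+\tau-1$. We define $\eta_i$ by the same linear function for every sensor, honest or not.

### A. The Margin of the Stable Modes

Let $\Pi_i$ be the orthogonal projector onto $(\operatorname{range}\mathcal O_i^+)^\perp$, and put $W_i=\Pi_i\mathcal O_i^-$. The *margin* $\sigma$ is the largest number such that $\|W_Jz\|\ge\sigma\|z\|$ for all $z$ and all $J$ with $|J|=p-2s$.

**Proposition III.1.** If $\tau=n$, then $\sigma>0$.

*Proof.* If $W_iz=0$, then $(z,z')\in\ker\mathcal O_i$ for some $z'$. This kernel is $A$-invariant, and $A_-$ and $A_+$ have disjoint spectra, so it also contains $(z,0)$. If this holds for $p-2s$ sensors, then $z=0$. ∎

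### B. Decoding the Non-Stable Modes

**Definition III.2 (Decoder).** A measurable map $\operatorname{dec}$ is a *decoder with gain $\kappa$* if
$$
\|\operatorname{dec}(Y_1,\dots,Y_p)-x_+\|\le\kappa\max_{i\in J}\|Y_i-\mathcal O_ix\| \tag{III.2}
$$
for all $Y_1,\dots,Y_p\in\mathbb R^\tau$, all $x\in\mathbb R^n$, and all $J$ with $|J|\ge p-s$.

Taking $Y=0$, first with $x=0$ and then with $x=(0,x_+)$, shows that $\mathcal O_J^+$ has full column rank and
$$
\|(\mathcal O_J^+)^\dagger\|\le\kappa\qquad\text{whenever }|J|\ge p-s. \tag{III.3}
$$

The following construction adapts the decomposition of [6].

**Proposition III.3.** Let $\tau=n$, and let $\gamma$ be the largest geometric multiplicity of an eigenvalue of $A_+$. There is a decoder with finite gain that uses $p^\gamma\operatorname{poly}(n,p)$ operations.

*Proof.* Let $X$ be the real generalized eigenspace of a non-stable eigenvalue or conjugate pair. It suffices to estimate the component $x_X$ of $x$ in each such space. Since $\ker\mathcal O_i$ is invariant, it splits along the generalized eigenspaces. Hence there is a matrix $E_i$ with $E_i\mathcal O_ix=\mathcal O_ix_X$ for all $x$.

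For each set of at most $\gamma$ sensors that observes $X$, compute the least-squares estimate $z\in X$ from the vectors $E_iY_i$ of that set. Score it by the $(s+1)$th largest of the $p$ numbers $\|E_iY_i-\mathcal O_iz\|$. Return an estimate with the smallest score.

Let $\epsilon$ be the maximum in (III.2). The rows $C_i$, $i\in J$, are jointly injective on the complex eigenspace, so at most $\gamma$ of them already are. By the Popov–Belevitch–Hautus test, these sensors observe $X$. Their estimate has error $O(\epsilon)$ and hence score $O(\epsilon)$. The returned estimate therefore has residual $O(\epsilon)$ at $p-s$ sensors, at least $p-2s$ of which lie in $J$. By sparse observability its error is $O(\epsilon)$. The implied constants depend only on the plant. ∎

### C. Conditioning

Fix a window $\tau$ for which $\sigma>0$ and a decoder is available. By the two propositions, $\tau=n$ always qualifies. Let $\mu\ge2$ be a known upper bound on
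$$
n,\ \ p,\ \ \kappa,\ \ \sigma^{-1},\ \ \|C\|,\ \ \max_{k\le\tau}\|A^k\|,\ \ \sum_{k\ge0}\|A_-^k\|,\ \ \|Q^{\pm1}\|,\ \ \|R^{\pm1}\|.
$$
Quantities that refer to an absent block are omitted. For a horizon $T\ge2$, put $\Lambda=\mu\log_2T$. We write $\alpha\lesssim\alpha'$ if $\alpha\le\Lambda^c\alpha'$ for an absolute constant $c$, which may change from line to line.

## IV. The Voting Filter

### A. The Regressors

The filter has parameters
$$
\ell=\lceil\Lambda^{c_1}\rceil,\qquad \beta=\Lambda^{c_2},\qquad \theta=\Lambda^{c_3}\sqrt T,\qquad \lambda=T^{2/3}.
$$
The absolute constants $c_1,c_2,c_3$ are fixed, in this order, in Section IV-C. Put $D=\ell\tau$. Predictions are made at the times $\mathcal T=\{D,\dots,D+T-1\}$.

The outputs of a non-stable plant are unbounded, so we first subtract the rough estimate $\tilde x(t)=\operatorname{dec}(Y_1(t),\dots,Y_p(t))$. For $t\in\mathcal T$, write $t_b=t-b\tau$ and $\tilde X(t)=(\tilde x(t_1),\dots,\tilde x(t_\ell))$. Define $\varphi(t)\in\mathbb R^q$ by its blocks
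$$
\begin{aligned}
\varphi_{j,b}(t)&=Y_j(t_b)-\mathcal O_j^+\tilde x(t_b), &&1\le j\le p,\ \ 1\le b\le\ell,\\
\varphi_{0,b}(t)&=\tilde x(t_b)-A_+^\tau\tilde x(t_{b+1}), &&1\le b<\ell .
\end{aligned}
$$
The *regressor* $f(t)$ is $\varphi(t)$ with every entry clipped to $[-\beta,\beta]$. It depends only on $y(0),\dots,y(t-1)$. A single subscript $j$ collects all blocks $(j,b)$.

For $z=(z_1,\dots,z_\ell)$, define matrices $\Phi$ and $\Psi$ by
$$
(\Phi z)_{j,b}=\mathcal O_j^+z_b,\qquad (\Phi z)_{0,b}=A_+^\tau z_{b+1}-z_b,\qquad \Psi z=(0,A_+^\tau z_1).
$$
Let $d(t)=(x_+(t_1),\dots,x_+(t_\ell))-\tilde X(t)$. By (III.1) and (III.2),
$$
\varphi_j(t)=f_j^\circ(t)+(\Phi d(t))_j\ \ \text{ for }j\in H\cup\{0\},\qquad
\|d(t)\|\le\kappa\sqrt\ell\max_{i,b}\|\eta_i(t_b)\|, \tag{IV.1}
$$
where
$$
f^\circ_{j,b}(t)=\mathcal O_j^-x_-(t_b)+\eta_j(t_b),\qquad
f^\circ_{0,b}(t)=x_+(t_b)-A_+^\tau x_+(t_{b+1}).
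$$
The process $f^\circ$ is stationary and does not depend on the attack. The matrix
$$
\Gamma=\mathbb E\big[x_-(t)f^\circ(t)^T\big]
$$
can be computed offline from $A$, $C$ and $Q$.

The term $\Phi d(t)$ does depend on the attack, and we remove it by projection. For a set $U$ of at least $p-s$ sensors, let $I_U$ be the coordinate projector onto the blocks $j\in U\cup\{0\}$. Put
$$
\Phi_U=I_U\Phi,\qquad \Theta_U=I_U-\Phi_U\Phi_U^\dagger .
$$
By (III.3), $\|\Phi_U^\dagger\|\le\kappa$. The matrix $\Theta_U$ is an orthogonal projector, with $I_U\Theta_U=\Theta_U$ and $\Phi^T\Theta_U=0$.

### B. The Algorithm

**Algorithm 1 (Voting filter).** Initialize $U=\{1,\dots,p\}$ and the restart time $t_{\rm r}=D$. At each $t\in\mathcal T$, let $\mathcal I=\{t':t_{\rm r}\le t'\le t-\tau\}$ and perform the following steps.

1. *Vote.* For every sensor $k\in\{1,\dots,p\}$, form
$$
Z_k=\sum_{t'\in\mathcal I}\big(\Pi_kY_k(t')f(t')^T-W_k\Gamma\big).
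$$
For each row of $Z_k$ and each $b$, let $\xi_j\in\mathbb R^\tau$ be block $(j,b)$ of that row. Sensor $k$ *accuses* sensor $j$ if, for some row and some $b$,
$$
\|\xi_j-\mathcal O_j^+\operatorname{dec}(\xi_1,\dots,\xi_p)\|>\theta .
$$

2. *Remove.* If $|U|>p-s$ and some $j\in U$ has more than $s$ accusers, remove one such $j$ from $U$. In that case set $t_{\rm r}=t$ and $\mathcal I=\emptyset$.

3. *Regress.* Compute
$$
\bar x(t)=\Psi\big(\tilde X(t)+\Phi_U^\dagger f(t)\big),\qquad g(t)=\Theta_Uf(t),\qquad
V(t)=\lambda I+\sum_{t'=t_{\rm r}}^{t}g(t')g(t')^T.
$$
Form an $n\times q$ matrix $\hat S(t)$ as follows. Its stable rows are $|\mathcal I|\,\Gamma\Theta_U$. Its non-stable rows are obtained by applying $\operatorname{dec}$, column by column, to the $p$ matrices
$$
\sum_{t'\in\mathcal I}\big(Y_k(t')-\mathcal O_k\bar x(t')\big)g(t')^T,\qquad k=1,\dots,p .
$$

4. *Output* $\hat x(t)=\bar x(t)+\hat S(t)V(t)^{-1}g(t)$.

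All sums are updated recursively. A *phase* is a maximal interval of times with the same restart time. There are at most $s+1$ phases.

**Example IV.1.** Let $A=\rho I$ with $0<|\rho|<1$. We may take $\tau=1$. There is no decoder, and $\sigma$ is the smallest singular value that can be obtained by deleting $2s$ rows of $C$. Sensor $k$ accuses sensor $j$ when the empirical covariance of $y_k(t)$ with a clipped past output of $j$ departs from its model value. The filter then regresses on the surviving sensors.

### C. Performance of the Filter

**Theorem IV.2 (Optimality of the voting filter).** There are absolute constants $c_1,c_2,c_3,c$ for which the following holds. Let the plant be $2s$-sparse observable, and let the attack be any causal attack on at most $s$ sensors. With probability at least $1-T^{-6}$, the error $e=x-\hat x$ of Algorithm 1 satisfies
$$
\sum_{t=D}^{D+T'-1}e(t)e(t)^T\ \preceq\ T'P_H+(\mu\log_2T)^c\,T^{2/3}\,I
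\qquad\text{for all }T'\le T. \tag{IV.2}
$$
The same inequality holds for the expectation of the left side. Each time step uses at most $(\mu\log_2T)^c$ arithmetic operations and calls to the decoder.

**Remark IV.3.** The average error is within $\epsilon I$ of $P_H$ from above once $T\ge\operatorname{poly}(\mu,1/\epsilon)$. For a stable plant there are no decoder calls. For a general plant, Proposition III.3 gives a cost of $p^\gamma\operatorname{poly}(\mu,\log T)$ per step, where $\gamma$ refers only to the non-stable eigenvalues.

**Remark IV.4.** The NP-hardness reduction in [6] uses $A=I$ and applies equally to Example IV.1. It concerns exact recovery from one noiseless window, with no assumption on the margin, and Theorem IV.2 does not solve that problem. An attacker may still mislead the filter at isolated times. It cannot do so often enough to affect the limiting average error.

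The proof has four steps. Proposition IV.5 expresses the oracle filter as a linear function of the regressors. Proposition IV.6 collects the probabilistic estimates. Proposition IV.7 shows that $\hat S$ approximates the correlation between the regressors and the unobserved state. Proposition IV.8 bounds the cost of regression.

#### 1) The oracle filter as a regression

Let $R_H$ be the covariance of $v_H$. Let $L=AP_HC_H^T(C_HP_HC_H^T+R_H)^{-1}$ be the oracle gain, and put $F=A-LC_H$. We use two standard facts [13]. The Kalman prediction covariance converges to $P_H$ from any initial covariance, and
$$
P_H=FP_HF^T+Q+LR_HL^T. \tag{IV.3}
$$

**Proposition IV.5.** For $c_1$ large enough, the norms $\|P_H\|$, $\|L\|$ and $\sum_k\|F^k\|$ are $\lesssim1$, and $\|F^D\|\le1/T$. Moreover, there is a constant matrix $K$ with
$$
\|K\|\lesssim1,\qquad K=KI_H,\qquad K\Phi=\Psi,
$$
such that $x^*(t)=\Psi\tilde X(t)+K\varphi(t)$ satisfies
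$$
x(t)-x^*(t)=\bar e(t)+F^D\big(x_-(t-D),\,-(\mathcal O_H^+)^\dagger f^\circ_{H,\ell}(t)\big). \tag{IV.4}
$$
Here $\bar e(t)=\sum_{k=1}^DF^{k-1}\big(w(t-k)-Lv_H(t-k)\big)$, and its covariance is at most $P_H$.

*Proof.* By (III.1) and (III.3), the linear predictor $\big(0,A_+^\tau(\mathcal O_H^+)^\dagger Y_H(t-\tau)\big)$ has error covariance at most $\mu^cI$. Optimality of the Kalman filter gives $\|P_H\|\le\mu^c$, and the bound on $L$ follows.

By (IV.3), $P_H\succeq Q\succeq I/\mu$ and $FP_HF^T\preceq\big(1-1/(\mu\|P_H\|)\big)P_H$. Therefore
$$
\|F^k\|^2\le\mu\|P_H\|\Big(1-\frac1{\mu\|P_H\|}\Big)^k .
$$
This bounds $\sum_k\|F^k\|$ and gives $\|F^D\|\le1/T$ for a suitable $c_1$.

Write $\iota z=(0,z)$. Run the recursion $\chi(t'+1)=F\chi(t')+Ly_H(t')$ from the initial value $\chi(t-D)=\iota(\mathcal O_H^+)^\dagger Y_H(t-D)$, and let $x^*(t)=\chi(t)$. The error $x-\chi$ evolves by $F$ with input $w-Lv_H$, which gives (IV.4). Iterating (IV.3) bounds the covariance of $\bar e$.

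It remains to express $x^*(t)$ through $\varphi(t)$. Over one window,
$$
\chi(t_{b-1})=F^\tau\chi(t_b)+GY_H(t_b),
$$
where $G$ is built from the matrices $F^kL$ with $k<\tau$. The recursion reproduces noiseless trajectories, so $F^\tau+G\mathcal O_H=A^\tau$. With $\delta_b=\chi(t_b)-\iota\tilde x(t_b)$, it follows that
$$
\begin{aligned}
\delta_\ell&=\iota(\mathcal O_H^+)^\dagger\varphi_{H,\ell},\\
\delta_{b-1}&=F^\tau\delta_b+G\varphi_{H,b}-\iota\varphi_{0,b-1}\qquad(2\le b\le\ell),\\
x^*(t)-\Psi\tilde X(t)&=F^\tau\delta_1+G\varphi_{H,1}.
\end{aligned}
$$
Unrolling these equations gives $x^*=\Psi\tilde X+K\varphi$, with $K=KI_H$ and $\|K\|\lesssim1$.

The same identities hold with any vector in place of $\tilde X$. Adding $z$ to $\tilde X$ changes $\varphi$ by $-\Phi z$ and leaves $x^*$ unchanged. Hence $K\Phi=\Psi$. ∎

#### 2) Concentration

Let $\zeta(t)$ be the vector that stacks $x_-(t)$, $f^\circ(t)$, $\bar e(t)$, $x_+(t)-A_+^\tau x_+(t_1)$, and all $\eta_i(t_b)$ with $0\le b\le\ell$.

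**Proposition IV.6.** For $c_2$ large enough, there is an event $\mathcal E$ of probability at least $1-T^{-6}$ on which the following hold for all $t\in\mathcal T$, all intervals $\mathcal I\subseteq\mathcal T$, and all sensors $k$:

1. $\|\zeta(t)\|\lesssim1$, and $f_j(t)=\varphi_j(t)$ for $j\in H\cup\{0\}$.
2. $\big\|\sum_{t\in\mathcal I}\big(\zeta(t)\zeta(t)^T-\mathbb E\,\zeta(t)\zeta(t)^T\big)\big\|\lesssim\sqrt T$.
3. $\big\|\sum_{t\in\mathcal I}\eta_k(t)f(t)^T\big\|\lesssim\sqrt T$.

*Proof.* The process $\zeta$ has the law of a moving average of standard white Gaussian noise. Its dimension and the sum of the norms of its coefficient matrices are both $\lesssim1$. The Gaussian tail bound gives $\|\zeta(t)\|\lesssim1$. By (IV.1), $\|\varphi_j(t)\|\lesssim1$ for $j\in H\cup\{0\}$. We choose $c_2$ so that $\beta$ exceeds this bound, which proves item 1.

By Young's convolution inequality, the covariance of $(\zeta(t))_{t\in\mathcal T}$ has norm $\lesssim1$. If a centered Gaussian vector $\xi$ has dimension at most $T$ and covariance $\Sigma$, then by [14, Lemma 1],
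$$
\Pr\Big(\big|\|\xi\|^2-\mathbb E\|\xi\|^2\big|>2\|\Sigma\|\big(\sqrt{Tr}+r\big)\Big)\le2e^{-r}.
$$
Apply this to the sum and the difference of any two coordinates of $\zeta$, restricted to $\mathcal I$. Polarization gives item 2.

For item 3, split $\mathcal I$ into residue classes modulo $\tau$. The vector $f(t)$ is $\mathcal F_{t-1}$-measurable, and its entries are bounded by $\beta$. The vector $\eta_k(t)$ is centered Gaussian, independent of $\mathcal F_{t-1}$, and $\mathcal F_{t+\tau-1}$-measurable. Within each class, every entry of the sum is therefore a martingale with conditionally Gaussian increments of variance $\lesssim1$. The sub-Gaussian Azuma inequality applies.

In all three cases we use a tail probability $e^{-r}$ with $r=\Lambda^c$. For a suitable $c$, this absorbs the union bound over entries, sensors, times and intervals. ∎

#### 3) Effect of the vote

Define the regression target and its correlation with the regressors:
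$$
h(t)=x(t)-\bar x(t),\qquad S(t)=\sum_{t'=t_{\rm r}}^{t-1}h(t')g(t')^T .
$$
The stable component of $h(t)$ is $x_-(t)$. Its non-stable component is
$$
x_+(t)-A_+^\tau x_+(t_1)+A_+^\tau\big(d(t)-\Phi_U^\dagger f(t)\big)_1 .
$$
Since $|U|\ge p-s$ always holds, we have, on or off $\mathcal E$,
$$
\|g(t)\|\lesssim1,\qquad \|h(t)\|\lesssim1+\|\zeta(t)\|. \tag{IV.5}
$$

**Proposition IV.7.** For $c_3$ large enough, on $\mathcal E$ no honest sensor is ever removed, and $\|\hat S(t)-S(t)\|\lesssim\sqrt T$ for all $t\in\mathcal T$.

*Proof.* Fix $t$. All sums below are over the current interval $\mathcal I$. Put
$$
\Xi=\sum x_-d^T,\qquad \Delta=\sum\big(x_-f^T-\Gamma\big)-\Xi\Phi^T ,
$$
and index the columns of $\Delta$ and $\Gamma$ like the entries of $f$. By (IV.1) and Proposition IV.6,
$$
\|\Delta_j\|=\Big\|\sum\big(x_-f_j^{\circ T}-\Gamma_j\big)\Big\|\lesssim\sqrt T
\qquad\text{for }j\in H\cup\{0\}. \tag{IV.6}
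$$

*Honest sensors survive.* Let $k$ be honest. Then $\Pi_kY_k=W_kx_-+\Pi_k\eta_k$, so
$$
Z_k=W_k\Xi\Phi^T+W_k\Delta+\Pi_k\sum\eta_kf^T .
$$
The last term has norm $\lesssim\sqrt T$. Fix a row and an index $b$. Let $z$ be block $b$ of that row of $W_k\Xi$, and let $\omega_j$ be block $(j,b)$ of that row of $W_k\Delta$. Then
$$
\|\xi_j-\mathcal O_j^+z-\omega_j\|\lesssim\sqrt T\qquad\text{for }1\le j\le p .
$$
For honest $j$, (IV.6) gives $\|\omega_j\|\lesssim\sqrt T$. Applying (III.2) with $J=H$ and the state $(0,z)$ yields $\|\operatorname{dec}(\xi_1,\dots,\xi_p)-z\|\lesssim\sqrt T$. Consequently,
$$
\big\|\xi_j-\mathcal O_j^+\operatorname{dec}(\xi_1,\dots,\xi_p)-\omega_j\big\|\lesssim\sqrt T
\qquad\text{for }1\le j\le p. \tag{IV.7}
$$
None of these bounds depends on $\theta$. We can therefore choose $c_3$ so that an honest sensor never accuses an honest sensor. An honest sensor then has at most $s$ accusers and is never removed.

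*Surviving sensors have nearly the model correlation.* Suppose sensor $j$ has at most $s$ accusers. Then at least $p-2s$ honest sensors $k$ do not accuse it. For each of them, (IV.7), applied to all rows and all $b$, gives $\|W_k\Delta_j\|\lesssim\sqrt T$. The definition of $\sigma$ now gives $\|\Delta_j\|\lesssim\sqrt T$.

After step 2, at least one of the following holds:

- $\mathcal I$ is empty;
- every $j\in U$ has at most $s$ accusers;
- $|U|=p-s$, in which case $U=H$.

In each case, using (IV.6) as well, $\|\Delta I_U\|\lesssim\sqrt T$. Since $\Phi^T\Theta_U=0$,
$$
\Big\|\sum x_-g^T-|\mathcal I|\,\Gamma\Theta_U\Big\|=\|\Delta I_U\Theta_U\|\lesssim\sqrt T .
$$
This controls the stable rows of $\hat S(t)$.

*The non-stable rows.* For honest $k$,
$$
\sum(Y_k-\mathcal O_k\bar x)g^T=\mathcal O_k\sum hg^T+\Big(\sum\eta_kf^T\Big)\Theta_U. \tag{IV.8}
$$
By (III.2) and item 3 of Proposition IV.6, the decoder returns the non-stable rows of $\sum hg^T$ with error $\lesssim\sqrt T$.

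Finally, $S(t)$ differs from the sum over $\mathcal I$ by fewer than $\tau$ terms. By (IV.5), each has norm $\lesssim1$. ∎

#### 4) Effect of the regression

The next bound is essentially that of [11], [12]. We include its short proof.

**Proposition IV.8.** Let $g_m\in\mathbb R^q$ and $z_m\in\mathbb R$, for $1\le m\le N$, be arbitrary. Define
$$
V_m=\lambda I+\sum_{i\le m}g_ig_i^T,\qquad b_m=\sum_{i\le m}z_ig_i,\qquad \hat z_m=b_{m-1}^TV_m^{-1}g_m .
$$
Then $\sum_m\|V_m^{-1}g_m\|^2\le q/\lambda$. Moreover, for every $k\in\mathbb R^q$,
$$
\sum_m(z_m-\hat z_m)^2\le\sum_m(z_m-k^Tg_m)^2+\lambda\|k\|^2+\frac1\lambda\sum_mz_m^2\|g_m\|^2 .
$$

*Proof.* The Sherman–Morrison formula gives
$$
V_{m-1}^{-1}-V_m^{-1}\succeq V_m^{-1}g_mg_m^TV_m^{-1}.
$$
Taking traces and summing proves the first claim. The same inequality, with $b_m=b_{m-1}+z_mg_m$, gives
$$
b_m^TV_m^{-1}b_m-b_{m-1}^TV_{m-1}^{-1}b_{m-1}\le-\hat z_m^2+2z_m\hat z_m+z_m^2\|g_m\|^2/\lambda .
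$$
Summing over $m$, we obtain
$$
\sum_m(z_m-\hat z_m)^2\le\sum_mz_m^2-b_N^TV_N^{-1}b_N+\frac1\lambda\sum_mz_m^2\|g_m\|^2 .
$$
The first two terms on the right equal the minimum over $k$ of $\sum_m(z_m-k^Tg_m)^2+\lambda\|k\|^2$. ∎

### D. Proof of Theorem IV.2

Work on $\mathcal E$. Fix $T'\le T$ and a unit vector $\nu$. All sums run over the first $T'$ times in $\mathcal T$.

By Proposition IV.7, $U\supseteq H$. Hence $K=KI_U$ and $K\Phi_U=\Psi$. The blocks used by $K$ are not clipped, so
$$
K\varphi=Kf=K\big(\Theta_U+\Phi_U\Phi_U^\dagger\big)f=Kg+\Psi\Phi_U^\dagger f .
$$
Thus $x^*=\bar x+Kg$, and $h-Kg=x-x^*$. By Propositions IV.5 and IV.6,
$$
\sum\big(\nu^T(x-x^*)\big)^2\le T'\nu^TP_H\nu+\Lambda^c\sqrt T .
$$

Let $x^\circ=\bar x+SV^{-1}g$ be the prediction that the filter would make if it knew $S$. In each phase, apply Proposition IV.8 with targets $\nu^Th$ and with $k=K^T\nu$. There are at most $s+1$ phases and $\lambda=T^{2/3}$, so (IV.5) gives
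$$
\alpha_1:=\sum\big(\nu^T(x-x^\circ)\big)^2\le T'\nu^TP_H\nu+\Lambda^cT^{2/3}.
$$
In particular, $\alpha_1\lesssim T$. Proposition IV.7 and the first claim of Proposition IV.8 give
$$
\alpha_2:=\sum\|\hat x-x^\circ\|^2\lesssim T\sum\|V^{-1}g\|^2\lesssim T/\lambda=T^{1/3}.
$$
By the Cauchy–Schwarz inequality,
$$
\sum(\nu^Te)^2\le\alpha_1+2\sqrt{\alpha_1\alpha_2}+\alpha_2\le T'\nu^TP_H\nu+\Lambda^cT^{2/3}.
$$
The event $\mathcal E$ does not depend on $\nu$ or $T'$, so (IV.2) follows.

For the expectation, let $\bar\zeta=1+\max_{t\in\mathcal T}\|\zeta(t)\|$. The relations (III.2), (IV.5) and (IV.8) also hold off $\mathcal E$. They give $\|\hat S(t)\|\lesssim T\bar\zeta$, and hence $\|e(t)\|\lesssim T\bar\zeta$. Since $\mathbb E\bar\zeta^4\lesssim T$, the Cauchy–Schwarz inequality yields
$$
\mathbb E\sum\|e(t)\|^2\,\mathbf 1_{\mathcal E^c}\lesssim T^3\cdot T^{1/2}\cdot T^{-3}=\sqrt T .
$$
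This is absorbed in the last term of (IV.2).

Finally, all matrices in Algorithm 1 have dimensions $\lesssim1$, which gives the operation count. ∎

## V. Consequences and Limits

### A. Infinite Horizon and Optimal Control

To remove the horizon, run Algorithm 1 with $T=2^m$ on the times $2^m\le t<2^{m+1}$, using the preceding $D$ samples as its initial window. This is possible for all but finitely many $m$. For the remaining $m$, output the known response to the input.

**Corollary V.1.** Suppose $\mathbb E\|x(0)\|^2<\infty$. The resulting filter solves Problem II.1: for every $M\succeq0$,
$$
\limsup_{T\to\infty}\frac1T\sum_{t<T}e(t)^TMe(t)\le\operatorname{tr}(MP_H)
$$
almost surely. The same bound holds with each term replaced by its expectation.

*Proof.* Theorem IV.2 applies to each run, with the earlier history counted as private randomness of the attacker. The failure probabilities $2^{-6m}$ are summable, so almost surely only finitely many runs fail. The excess terms in (IV.2), summed up to time $T$, are $o(T)$. ∎

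Now let $(A,B)$ be stabilizable, and consider the stage cost $x^TM_1x+u^TM_2u$ with $M_1,M_2\succ0$. Let $P_c$ and $L_c$ be the Riccati solution and the gain of the corresponding regulator. Put $\Omega=M_2+B^TP_cB$.

**Corollary V.2 (Optimal LQG control under attack).** With the filter of Corollary V.1, the controller $u(t)=-L_c\hat x(t)$ has limiting expected average cost at most
$$
\operatorname{tr}(P_cQ)+\operatorname{tr}(L_c^T\Omega L_cP_H)
$$
under every causal attack. This is the optimal cost of strictly causal LQG control with the sensors in $H$ and no attack.

*Proof.* The input $u(t)$ is $\mathcal F_{t-1}$-measurable, so it is independent of $w(t)$. Completing squares, the expected cost of the first $T$ steps equals
$$
\mathbb E\,x(0)^TP_cx(0)-\mathbb E\,x(T)^TP_cx(T)+T\operatorname{tr}(P_cQ)+\sum_{t<T}\mathbb E\,e(t)^TL_c^T\Omega L_ce(t).
$$
Drop the second term and apply Corollary V.1. ∎

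### B. The Non-Stable Modes Must Be Decoded

The next result shows that any predictor with bounded error can be used to solve the noiseless reconstruction problem for the non-stable modes.

**Proposition V.3.** Let $\tau=n$. Suppose that a predictor satisfies $\mathbb E\|e(t_*)\|^2\le m_*$ at some time $t_*$, for every $x_+(0)$ and every causal attack. Let $Y_i=\mathcal O_i^+z$ for all but $s$ indices $i$. Then one simulated run of the predictor up to time $t_*$ recovers $z$ from $Y_1,\dots,Y_p$ to any prescribed mean-square accuracy.

*Proof.* Put $z_i=(\mathcal O_i^+)^\dagger Y_i$. Simulate the attack-free plant from $x_+(0)=0$, obtaining a state $x'$ and an output $y'$. For a large number $\alpha$, feed the predictor
$$
y_i(t)=y_i'(t)+\alpha\,C_iA^t(0,z_i).
$$
For an uncorrupted index $i$, the vector $(0,z_i-z)$ is unobservable from sensor $i$. The data are therefore those of the plant started at $x_+(0)=\alpha z$, under a causal attack on at most $s$ sensors. Hence
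$$
\alpha^{-1}A_+^{-t_*}\big(\hat x_+(t_*)-x_+'(t_*)\big)
$$
estimates $z$ with root-mean-square error at most $\|A_+^{-t_*}\|\sqrt{m_*}/\alpha$. ∎

### C. The Observability Condition Cannot Be Lowered

**Example V.4.** Consider the stable scalar plant $x(t+1)=\rho x(t)+w(t)$, with $\rho\ne0$ and $2s$ identical sensors with independent noises. It is $(2s-1)$-sparse observable. Let the attacker replace one half of the sensors by the outputs of an independent simulated copy of the plant. The data then have the same law whichever half is genuine.

Let $m_1(t)$ and $m_2(t)$ be the Kalman predictions from the two halves, and let $P(t)$ be their common error variance. If half $i$ is genuine, any predictor has mean squared error $P(t)+\mathbb E(\hat x-m_i)^2$. The sum of these two errors is at least $2P(t)+\frac12\mathbb E(m_1-m_2)^2$. The predictions $m_1$ and $m_2$ are independent and have positive limiting variance. So for at least one choice of $H$, the limit superior of the expected average error exceeds $P_H$.

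## VI. Conclusions

For a $2s$-sparse observable plant with Gaussian noise, a causal attacker can cost the estimator, asymptotically, no more than the loss of the attacked sensors. This performance is reached by a vote followed by linear regression. The only combinatorial task that remains is the decoding of the non-stable modes.

The filter relies on knowing the process noise covariance, and its sensitivity to errors in that covariance remains to be studied. We have not optimized the polynomial factors, and we do not claim that the convergence rate $T^{-1/3}$ is the best possible.
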